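\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\lm}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}[1]{\widehat{#1}}
\DeclareMathOperator{\breadth}{breadth}

\begin{document}

\sloppy

\title[From a tangle to a weakly $4$-connected minor]
{A short route from a tangle to a weakly $4$-connected minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05B35}

\begin{abstract}
A $3$-connected matroid is {\em weakly $4$-connected} when each of its
$3$-separations has a side with at most four elements. Brettell, Jowett, Oxley,
Semple and Whittle proved that every matroid tangle of order at least $4$
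generates a tangle of the same order and the same breadth in some weakly
$4$-connected minor. We give a short proof. The small side of an offending
separation is replaced by a set of $0$, $1$ or $4$ elements, and the tangle of
the resulting minor is given by an explicit formula. Beyond elementary facts,
the only connectivity result used is Tutte's Linking Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The terms from tangle theory used in this introduction are defined in
Section~\ref{tangles}.

A tangle in a matroid chooses a ``small'' side of every separation of low
order, and does so consistently enough to single out one highly connected
region. The notion goes back to Robertson and Seymour~\cite{RS91}. One would
like to trade such a region for a minor that is well connected in an ordinary
sense, and to lose nothing in the trade.

Brettell, Jowett, Oxley, Semple and Whittle~\cite{BJOSW} made this precise with
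two definitions. The {\em breadth} of a tangle measures how large its region
is, and a tangle {\em generates} a tangle in a minor when there is exactly one
way to continue it there. Call a $3$-connected matroid {\em weakly
$4$-connected} when each of its $3$-separations has a side with at most four
elements. Their main result \cite[Theorem~1.1]{BJOSW} is the following.

\begin{theorem}
\label{main}
Let $M$ be a matroid and let $\cT$ be a tangle in $M$ whose order $k$ is at
least $4$. There is a weakly $4$-connected minor of $M$ in which $\cT$
generates a tangle of order $k$ that has the same breadth as $\cT$.
\end{theorem}

Our purpose is to give a short proof of this theorem. The only earlier proof
that we know is the original one. It removes one element at a time from a flat
of the tangle matroid, with separate arguments for flats of rank $0$, $1$ and
$2$. It sorts the separations of the minor into two types, compares the two
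tangle matroids by a weak map, and analyses the guts, coguts and interior of a
fully closed $3$-separating set. To find an element whose removal keeps the
matroid $3$-connected, it calls on theorems of Bixby~\cite{B82},
Lemos~\cite{L89} and Oxley~\cite{O03}.

Three changes let us do without this apparatus. First, we take a small side $F$
of connectivity $t\leq 2$ and shrink it all the way to $t^2$ elements before
looking at the tangle. The set $F$ need not be closed in any sense, and we never
have to check that a minor is $3$-connected. Second, we round each subset of the
minor to a set that contains or avoids $F$, and declare it small when its
rounding is small. Third, we describe breadth by the inequalities
$|U\cap A|\leq\lm(A)$, one for each small set $A$. Rounding carries these
inequalities to the minor, except when $t=2$ and $A$ contains just one of the
four surviving elements. The only real difficulty is in that case, and it is
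met by arranging that the four elements include both a circuit and a cocircuit.

Several ideas are inherited. The plan of shrinking a small side comes from
\cite{BJOSW}, as does the device of exchanging elements of a uniform
restriction for interior elements of that side. Our uncrossing argument is the
usual one for titanic sets; see \cite{RS91,GGW09,BJOSW}. The closest later work
is that of Li and Chen~\cite{LC26}, who bound the small sides of separations of
every order in a matroid with a breadth-critical tangle. They too shrink a set
by means of linking theorems. The connectivity part of our
Lemma~\ref{inherit} is their Lemma~4.1, and the existence of the generated
tangle in our Lemma~\ref{generate} is a case of their Theorem~4.2, which
extends \cite[Lemma~4.10]{BJOSW}; rounding gives a much shorter proof of this
case. Their theorem preserves breadth when a largest spanning uniform
restriction avoids the set being shrunk, and their bounds for connectivities
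$1$ and $2$ are far larger than $1$ and $4$. For weak $4$-connectivity they
quote \cite{BJOSW}. No result of either paper is assumed here.

Sections~\ref{prelim} and~\ref{tangles} collect elementary facts on
connectivity and on tangles. Section~\ref{reductions} constructs the minors,
Section~\ref{generated} identifies their tangles, and Section~\ref{keeping}
deals with breadth. Theorem~\ref{main} is proved in Section~\ref{proof}.
Section~\ref{consequences}, which is not needed for that proof, recovers two
companion results from \cite{BJOSW}.

The stronger property of internal $4$-connectivity has also been studied, by
Carmesin and Kurkofka~\cite{CK23} for $4$-tangles in graphs and by Brettell et
al.~\cite{BCHKLW} for $4$-tangles of large breadth in matroids. Those results
do not ask for breadth to be preserved exactly.

\section{Preliminaries}
\label{prelim}

Matroids are finite, and our notation is that of Oxley~\cite{O11}. The
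{\em corank} $r^*_M(X)$ of a set $X$ is its rank in $M^*$, and its
{\em connectivity} is
\begin{equation}
\label{lambda}
\lm_M(X)=r_M(X)+r_M(E(M)-X)-r(M)=r_M(X)+r^*_M(X)-|X|.
\end{equation}
In particular, $\lm_M(X)$ is at most each of $r_M(X)$, $r^*_M(X)$ and $|X|$.
The function $\lm_M$ is submodular and is unchanged by complementation and by
duality. Moreover, if $N$ is a minor of $M$ and $X\subseteq E(M)$, then
\begin{equation}
\label{monotone}
\lm_N(X\cap E(N))\leq\lm_M(X).
\end{equation}
These facts can be found in \cite[Chapter~8]{O11}. A {\em $j$-separation} is a
partition $(X,Y)$ of $E(M)$ with $\lm_M(X)<j$ and $|X|,|Y|\geq j$, and $M$ is
{\em $3$-connected} if it has no $1$- or $2$-separation.

\begin{lemma}
\label{inherit}
Let $N$ be a minor of $M$, and let $X$ be a subset of $E(N)$ with
$\lm_N(X)\geq\lm_M(X)$. Then every subset of $X$ has the same rank, corank and
connectivity in $N$ as in $M$.
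\end{lemma}

\begin{proof}
Write $N=M/C\ba D$. For $Y\subseteq E(N)$, we have
\[
r_M(Y)-r_N(Y)=r_M(Y)+r_M(C)-r_M(Y\cup C).
\]
By submodularity, this is a nonnegative, nondecreasing function of $Y$. By
duality, so is $r^*_M(Y)-r^*_N(Y)$. The two functions sum to
$\lm_M(Y)-\lm_N(Y)$. Hence both vanish on $X$, and so on every subset of $X$.
\end{proof}

The next result is Tutte's Linking Theorem~\cite{T65}; see also
\cite[Theorem~8.5.2]{O11}.

\begin{theorem}
\label{linking}
Let $X$ and $Y$ be disjoint sets of elements of a matroid $M$. Then $M$ has a
minor $N$ with ground set $X\cup Y$ such that
\[
\lm_N(X)=\min\{\lm_M(Z):X\subseteq Z\subseteq E(M)-Y\}.
\]
\end{theorem}

\section{Tangles}
\label{tangles}

From now on, $k$ is an integer with $k\geq4$. With the convention of
\cite{BJOSW}, a family $\cT$ of subsets of $E(M)$ is a {\em tangle of order
$k$} in $M$ when
\begin{itemize}
\item[(T1)] every member of $\cT$ has connectivity at most $k-2$;
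\item[(T2)] every set of connectivity at most $k-2$ is in $\cT$ or has its
complement in $\cT$;
\item[(T3)] no three members of $\cT$, distinct or not, cover $E(M)$; and
\item[(T4)] no member of $\cT$ is the complement of a singleton.
\end{itemize}
By (T2) and (T4), every singleton is in $\cT$. By (T2) and (T3), $\cT$ contains
exactly one side of each partition of connectivity at most $k-2$. Thus, if one
tangle of order $k$ in $M$ contains another, then the two are equal.

\begin{lemma}
\label{two-cover}
Let $\cT$ be a tangle of order $k$ in $M$, and let $A,B\in\cT$. If
$X\subseteq A\cup B$ and $\lm_M(X)\leq k-2$, then $X\in\cT$.
\end{lemma}

\begin{proof}
Otherwise $A$, $B$ and $E(M)-X$ are members of $\cT$ that cover $E(M)$.
\end{proof}

\subsection*{Tangles and minors}

Let $N$ be a minor of $M$. The {\em trace} on $N$ of a set $A\subseteq E(M)$ is
$A\cap E(N)$. A tangle $\cT$ of order $k$ in $M$ {\em generates} $\cT'$ in $N$
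if $\cT'$ is the one and only tangle of order $k$ in $N$ that contains the
traces of all members of $\cT$. In particular, $\cT$ generates itself in $M$.
The next lemma is \cite[Lemma~4.4]{BJOSW}.

\begin{lemma}
\label{transitive}
Let $\cT$ be a tangle of order $k$ in $M$. If $\cT$ generates $\cT'$ in a minor
$N$ of $M$, and $\cT'$ generates $\cT''$ in a minor $P$ of $N$, then $\cT$
generates $\cT''$ in $P$.
\end{lemma}

\begin{proof}
Certainly $\cT''$ contains the traces on $P$ of the members of $\cT$. Let $\cS$
be any tangle of order $k$ in $P$ that does so, and put
\[
\cS'=\{X\subseteq E(N):\lm_N(X)\leq k-2\text{ and }X\cap E(P)\in\cS\}.
\]
Then $\cS'$ is a tangle of order $k$ in $N$. Indeed, (T1) is clear, (T2)
follows from (\ref{monotone}), and (T3) and (T4) follow by taking traces on $P$
and using (T3) and (T4) for $\cS$. By (\ref{monotone}), $\cS'$ contains the
traces on $N$ of the members of $\cT$, so $\cS'=\cT'$. Hence $\cS$ contains the
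traces of the members of $\cT'$, so $\cS=\cT''$.
\end{proof}

\subsection*{Breadth and generic sets}

Let $\cT$ be a tangle of order $k$ in $M$. Geelen, Gerards, Robertson and
Whittle~\cite{GGRW06} showed that
\[
\rho(X)=\min\bigl(\{k-1\}\cup\{\lm_M(A):X\subseteq A\in\cT\}\bigr)
\]
is the rank function of a matroid of rank $k-1$ on $E(M)$, the {\em tangle
matroid} $M_\cT$. The {\em breadth} of $\cT$ is the greatest size of a spanning
set $U$ of $M_\cT$ for which $M_\cT|U$ is uniform. We use the tangle matroid
only to translate this definition. Call a set $U\subseteq E(M)$
{\em $\cT$-generic} if
\[
|U\cap A|\leq\lm_M(A)\quad\text{for all }A\in\cT.
\]

\begin{lemma}
\label{generic}
Let $\cT$ be a tangle of order $k$ in $M$.
\begin{itemize}
\item[(i)] The breadth of $\cT$ is the size of a largest $\cT$-generic set.
\item[(ii)] If a tangle $\cT'$ of order $k$ in a minor $N$ of $M$ contains the
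traces of all members of $\cT$, then $\breadth(\cT')\leq\breadth(\cT)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $U$ is $\cT$-generic, then the formula for $\rho$ gives
$\rho(X)=\min\{|X|,k-1\}$ for all $X\subseteq U$. Conversely, if these
equations hold and $A\in\cT$, then
\[
\min\{|U\cap A|,k-1\}=\rho(U\cap A)\leq\lm_M(A)<k-1,
\]
so $U$ is $\cT$-generic. Thus the ground sets of the spanning uniform
restrictions of $M_\cT$ are the $\cT$-generic sets with at least $k-1$
elements. A basis of $M_\cT$ is such a set, and (i) follows.

For (ii), let $U$ be $\cT'$-generic. For each $A\in\cT$, we have
$|U\cap A|\leq\lm_N(A\cap E(N))\leq\lm_M(A)$, so $U$ is $\cT$-generic.
\end{proof}

\section{Reducing One Side of a Separation}
\label{reductions}

No tangles appear in this section. A set $F$ in a matroid $M$ is {\em firm} if
\[
\lm_M(X)\geq\min\{|X|,\lm_M(F)\}\quad\text{for all }X\subseteq F.
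\]
Suppose that $\lm_M(F)=t\leq2$. A {\em reduction of $M$ at $F$} is a minor $N$
with ground set $(E(M)-F)\cup K$, where $K$ is a subset of $F$ such that
\[
|K|=t^2,\qquad\lm_N(K)=t,\qquad\text{and $K$ is firm in $N$.}
\]
We call $K$ the {\em core} of the reduction.

A set is {\em thick} if it has connectivity $2$ and contains both a circuit and
a cocircuit. Two consequences of (\ref{lambda}) will be used freely. First, a
set of connectivity $2$ contains a cocircuit exactly when its rank is at least
$3$, and contains a circuit exactly when its corank is at least $3$. Second, in
a firm set of connectivity $2$, all subsets of size at most two are independent
and coindependent, so every circuit or cocircuit inside it has at least three
elements.

\begin{lemma}
\label{shrink}
Let $F$ be firm in $M$, and let $K$ be a subset of $F$ with
$\lm_M(K)=\lm_M(F)$. Then $M$ has a minor $N$ with ground set $(E(M)-F)\cup K$
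such that $\lm_N(K)=\lm_M(F)$ and $K$ is firm in $N$. If $K$ is thick in $M$,
then it is thick in $N$.
\end{lemma}

\begin{proof}
If $K\subseteq Z\subseteq F$, then $|Z|\geq|K|\geq\lm_M(K)$, so firmness gives
$\lm_M(Z)\geq\lm_M(K)$. Theorem~\ref{linking}, applied to $K$ and $E(M)-F$, now
gives a minor $N$ on the required ground set with $\lm_N(K)=\lm_M(K)$. The
remaining assertions follow from Lemma~\ref{inherit}.
\end{proof}

\begin{lemma}
\label{thick}
If $F$ is firm and thick in $M$, then there is a reduction $N$ of $M$ at $F$
whose core is thick in $N$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. We have $|F|=r_M(F)+r^*_M(F)-2\geq4$, and if
$|F|=4$, then we take $N=M$. Assume that $|F|\geq5$. It is enough to find a
proper subset $F'$ of $F$ that is firm and thick in some minor with ground set
$(E(M)-F)\cup F'$. So, by Lemma~\ref{shrink}, we may assume that no proper
subset of $F$ is thick in $M$.

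\begin{sublemma}
\label{no-four}
No $4$-element subset of $F$ contains both a circuit and a cocircuit.
\end{sublemma}

Such a set would have connectivity at most $3+3-4=2$, and at least $2$ by
firmness. It would therefore be thick. This proves (\ref{no-four}).

Let $D$ be a smallest subset of $F$ that is a circuit or a cocircuit. By
duality, we may assume that $D$ is a cocircuit. Choose $e\in D$.

\begin{sublemma}
\label{room}
$r_M(F)\geq4$, and no triangle contained in $F$ contains $e$.
\end{sublemma}

If $r_M(F)\leq3$, then every $4$-element subset of $F$ contains a circuit.
Hence $|D|\leq4$, and a $4$-element subset of $F$ containing $D$ contradicts
(\ref{no-four}). If $e$ is in a triangle $C\subseteq F$, then $|D|\leq3$. A
circuit and a cocircuit cannot meet in exactly one element, so
$|C\cup D|\leq4$, again contradicting (\ref{no-four}). This proves
(\ref{room}).

We finish by showing that $F-\{e\}$ is thick and firm in $M/e$. For
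$X\subseteq F-\{e\}$, we have
\begin{equation}
\label{contract}
r_{M/e}(X)=r_M(X\cup\{e\})-1\quad\text{and}\quad r^*_{M/e}(X)=r^*_M(X).
\end{equation}
As $e\in D\subseteq F$, we have $r^*_M(F-\{e\})=r^*_M(F)$. So, in $M/e$, the
set $F-\{e\}$ has rank $r_M(F)-1\geq3$, corank $r^*_M(F)\geq3$, and
connectivity $2$. Hence it is thick.

Suppose that some $X\subseteq F-\{e\}$ has $\lm_{M/e}(X)<\min\{|X|,2\}$. Then
$X$ is neither empty nor equal to $F-\{e\}$. By (\ref{lambda}) and
(\ref{contract}),
\[
\lm_M(X\cup\{e\})\leq\lm_{M/e}(X)+1\leq2,
\]
so $\lm_M(X\cup\{e\})=2$ as $F$ is firm. Firmness also gives
$\lm_{M/e}(X)<\lm_M(X)$, so $r_M(X\cup\{e\})=r_M(X)$ by (\ref{contract}). Thus
$X\cup\{e\}$ contains a circuit through $e$. By (\ref{room}), this circuit has
at least four elements, so $r_M(X\cup\{e\})\geq3$. Hence $X\cup\{e\}$ is a
thick proper subset of $F$, a contradiction.
\end{proof}

\section{Tangles Generated in Reductions}
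\label{generated}

Throughout this section, $\cT$ is a tangle of order $k$ in $M$, the set $F$ is
a member of $\cT$ with $\lm_M(F)=t\leq2$, and $N$ is a reduction of $M$ at $F$
with core $K$. Put $G=E(M)-F$. Since $\lm_N(G)=t=\lm_M(G)$,
Lemma~\ref{inherit} gives
\begin{equation}
\label{outside}
\lm_N(Y)=\lm_M(Y)\quad\text{for all }Y\subseteq G.
\end{equation}
Call a set $X$ {\em heavy} if $|X\cap K|\geq t$. As $|K|=t^2>3(t-1)$, whenever
two or three sets cover $K$, one of them is heavy. The {\em rounding} of $X$ is
\[
\rd X=
\begin{cases}
X\cup F&\text{if $X$ is heavy,}\\
X-F&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{rounding}
If $X\subseteq E(N)$, then $\lm_M(\rd X)\leq\lm_N(X)$.
\end{lemma}

\begin{proof}
Suppose that $X$ is heavy. As $K$ is firm in $N$, we have
$\lm_N(X\cap K)\geq\lm_N(K)$, so $\lm_N(X\cup K)\leq\lm_N(X)$ by submodularity.
By (\ref{outside}),
\[
\lm_M(\rd X)=\lm_M(G-X)=\lm_N(G-X)=\lm_N(X\cup K)\leq\lm_N(X).
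\]
If $X$ is not heavy, then $Y=E(N)-X$ is heavy and $\rd X=E(M)-\rd Y$. Hence
$\lm_M(\rd X)=\lm_M(\rd Y)\leq\lm_N(Y)=\lm_N(X)$.
\end{proof}

\begin{lemma}
\label{generate}
The family
\[
\cT_N=\{X\subseteq E(N):\lm_N(X)\leq k-2\text{ and }\rd X\in\cT\}
\]
is a tangle of order $k$ in $N$, and $\cT$ generates it.
\end{lemma}

\begin{proof}
Axiom (T1) is clear. For (T2), let $(X,Y)$ be a partition of $E(N)$ with
$\lm_N(X)\leq k-2$, labelled so that $X$ is heavy. By Lemma~\ref{rounding},
$\rd X$ and $\rd Y$ have connectivity at most $k-2$ in $M$. If
$\rd X\notin\cT$, then its complement $Y-F$ is in $\cT$. As
$\rd Y\subseteq(Y-F)\cup F$, Lemma~\ref{two-cover} then gives $\rd Y\in\cT$.
Thus (T2) holds.

If three sets cover $E(N)$, then one of them is heavy, so their roundings cover
$E(M)$. This gives (T3). If $X=E(N)-\{e\}$, then $\rd X$, $F$ and $\{e\}$ cover
$E(M)$, so $\rd X\notin\cT$. This gives (T4).

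Let $X$ be the trace of a member $A$ of $\cT$. Then $\rd X\subseteq A\cup F$
and $\lm_M(\rd X)\leq\lm_N(X)\leq\lm_M(A)\leq k-2$, so $X\in\cT_N$ by
Lemma~\ref{two-cover}. Finally, let $\cS$ be any tangle of order $k$ in $N$
that contains the traces of the members of $\cT$. Each $X\in\cT_N$ is covered
by the traces of $\rd X$ and $F$, so $X\in\cS$ by Lemma~\ref{two-cover}. Hence
$\cT_N\subseteq\cS$, and so $\cT_N=\cS$.
\end{proof}

\section{Keeping the Breadth}
\label{keeping}

We now choose the reduction so that no breadth is lost. The notation of
Section~\ref{generated} remains in force.

\begin{lemma}
\label{keep}
Let $\cT$ be a tangle of order $k$ in $M$, and let $F$ be a firm member of
$\cT$ with $\lm_M(F)=t\leq2$ and $|F|>t^2$. Then there is a reduction $N$ of
$M$ at $F$ such that $\breadth(\cT_N)=\breadth(\cT)$.
\end{lemma}

\begin{proof}
Let $U$ be a largest $\cT$-generic set, and note that $|U\cap F|\leq t$. We
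choose a reduction $N$ with core $K$, and a set $V\subseteq K$ with
$|V|=|U\cap F|$, as follows.

\smallskip
(a) Suppose that $F$ is thick. Take $N$ from Lemma~\ref{thick}. The $4$-element
set $K$ contains a circuit and a cocircuit of $N$. Each has at least three
elements, so they have at least two in common, and we choose $V$ among their
common elements. Removing such an element lowers neither the rank nor the
corank of $K$, so
\begin{equation}
\label{interior}
\lm_N(K-\{v\})=3\quad\text{for all }v\in V.
\end{equation}

(b) Suppose that $F$ is not thick. Put $V=U\cap F$, and choose $K$ with
$V\subseteq K\subseteq F$ and $|K|=t^2$. If $t=2$, then $F$ has rank or corank
at most $2$, so
\begin{equation}
\label{thin}
\lm_M(Z)\leq2\quad\text{for all }Z\subseteq F.
\end{equation}
If $t\leq1$, then $|K|=t$. Either way $\lm_M(K)\leq t$, and equality holds as
$F$ is firm. Take $N$ from Lemma~\ref{shrink}.

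\smallskip
Let $W=(U-F)\cup V$, so that $|W|=|U|$. By Lemma~\ref{generic}, it suffices to
show that $W$ is $\cT_N$-generic. Take $X\in\cT_N$. The set $\rd X$ is in $\cT$
and contains or avoids $F$, so
\begin{equation}
\label{count}
|W\cap\rd X|=|U\cap\rd X|\leq\lm_M(\rd X)\leq\lm_N(X).
\end{equation}
This gives $|W\cap X|\leq\lm_N(X)$ unless $X-\rd X$ contains an element $v$ of
$W$. In that event $v\in V$ and $X$ is not heavy, so $1\leq|X\cap K|<t$. Hence
$t=2$ and $X=\rd X\cup\{v\}$, where $\rd X\subseteq G$.

In case (a), we have $\lm_N(G)=2$ and, by (\ref{interior}),
$\lm_N(G\cup\{v\})=3$. Submodularity, applied to $X$ and $G$, gives
$\lm_N(X)\geq\lm_N(\rd X)+1$. By (\ref{outside}) and (\ref{count}),
\[
\lm_N(X)\geq\lm_M(\rd X)+1\geq|W\cap\rd X|+1=|W\cap X|.
\]

In case (b), the firmness of $K$ in $N$ and (\ref{thin}) give
\[
\lm_N(G\cup\{v\})=\lm_N(K-\{v\})\geq2\geq\lm_M(F-\{v\})=\lm_M(G\cup\{v\}).
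\]
Hence $\lm_M(X)=\lm_N(X)$ by Lemma~\ref{inherit}. As $X\subseteq\rd X\cup F$,
Lemma~\ref{two-cover} shows that $X\in\cT$. Since $W=U$, we conclude that
$|W\cap X|\leq\lm_M(X)=\lm_N(X)$.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

It remains to find a set to which Lemma~\ref{keep} applies.

\begin{theorem}
\label{step}
Let $\cT$ be a tangle of order $k\geq4$ in a matroid $M$ that is not weakly
$4$-connected. Then, in some proper minor of $M$, the tangle $\cT$ generates a
tangle of order $k$ with the same breadth as $\cT$.
\end{theorem}

\begin{proof}
As $M$ is not weakly $4$-connected, it has a partition whose sides have
connectivity $t\leq2$ and more than $t^2$ elements each. By (T2), there is a
set $F\in\cT$ with $\lm_M(F)=t\leq2$ and $|F|>t^2$. Choose such a set with $t$
as small as possible.

Suppose that some $X\subseteq F$ has $\lm_M(X)<\min\{|X|,t\}$. Then $X\in\cT$
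by Lemma~\ref{two-cover}. Also $\lm_M(X)\in\{0,1\}$, so $|X|>\lm_M(X)^2$. This
contradicts the choice of $F$. Hence $F$ is firm, and Lemmas~\ref{generate}
and~\ref{keep} supply the required minor. It is proper because $|F|>t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use induction on $|E(M)|$. If $M$ is weakly $4$-connected, then $M$ itself
will do. Otherwise, by Theorem~\ref{step}, $\cT$ generates a tangle $\cT'$ of
the same order and breadth in a proper minor $N$. By induction, $\cT'$
generates a tangle $\cT''$ of the same order and breadth in a weakly
$4$-connected minor $P$ of $N$. By Lemma~\ref{transitive}, $\cT$ generates
$\cT''$ in $P$.
\end{proof}

\section{Two Consequences}
\label{consequences}

A reduction may remove many elements at once. Nevertheless, it also yields the
single-element form of Theorem~\ref{step} that is proved in
\cite[Theorem~7.1]{BJOSW}.

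\begin{corollary}
\label{single}
The minor in Theorem~\ref{step} can be taken to be $M\ba a$ or $M/a$ for some
element $a$.
\end{corollary}

\begin{proof}
Let $N$ be the reduction found in the proof of Theorem~\ref{step}, and let $L$
be a single-element deletion or contraction of $M$ that has $N$ as a minor. A
set $X\subseteq E(L)$ has the same rounding as its trace on $N$, so
\[
\lm_M(\rd X)\leq\lm_N(X\cap E(N))\leq\lm_L(X).
\]
The proof of Lemma~\ref{generate} needs only that the minor satisfies this
inequality and that its ground set contains $G\cup K$. So $\cT$ generates a
tangle $\cT_L$ in $L$, given by the same formula. The traces on $N$ of the
members of $\cT_L$ lie in $\cT_N$. By Lemma~\ref{generic}(ii),
$\breadth(\cT_N)\leq\breadth(\cT_L)\leq\breadth(\cT)$, and the outer terms are
equal.
\end{proof}

Following \cite{BJOSW}, call a set $Z$ {\em $k$-connected} in $M$ when
$\lm_M(A)\geq\min\{|Z\cap A|,|Z-A|,k-1\}$ for every $A\subseteq E(M)$. We end
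with \cite[Theorem~1.2]{BJOSW}, deduced from Theorem~\ref{main} along the same
lines as in that paper.

\begin{corollary}
\label{sets}
Suppose that $k\geq4$ and $n\geq3k-5$. If $M$ has a $k$-connected set $Z$ of
size $n$, then some weakly $4$-connected minor of $M$ has a $k$-connected set
of size $n$.
\end{corollary}

\begin{proof}
Let $\cT$ consist of the sets $A$ with $\lm_M(A)\leq k-2$ and
$|Z\cap A|\leq k-2$. Axiom (T2) holds because $Z$ is $k$-connected, while (T3)
and (T4) hold because $n>3(k-2)$. So $\cT$ is a tangle of order $k$. If
$A\in\cT$, then $|Z-A|\geq k-1$, so $\lm_M(A)\geq|Z\cap A|$. Thus $Z$ is
$\cT$-generic. By Theorem~\ref{main} and Lemma~\ref{generic}(i), some weakly
$4$-connected minor $N$ has a tangle $\cT'$ of order $k$ with a generic set of
size at least $n$. Let $U$ be an $n$-element subset of this set. If
$\lm_N(A)\leq k-2$, then $A$ or its complement is in $\cT'$, so
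$\lm_N(A)\geq\min\{|U\cap A|,|U-A|\}$. Hence $U$ is $k$-connected in $N$.
\end{proof}

\end{document}
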